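\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oR}{\overline{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\begin{document}
\title{Domains of attraction for the zero-range process with sitewise disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the domain of attraction of each equilibrium $\mu_\lambda^\alpha$ of the zero-range process on $\Z^d$, for bounded concave rate functions that are regular at infinity. The dimension, the finite range kernel, the environment and the initial law are arbitrary. The process converges to a given equilibrium if and only if the solution of a deterministic lattice equation does.
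\end{abstract}

\section{Introduction}
This section describes the problem and its answer informally. Precise statements are in Section \ref{sec_results}.

A conservative particle system has a one-parameter family of equilibria. The domain of attraction of one of them is the set of initial laws from which the system converges to it. For the symmetric exclusion process on $\Z^d$, duality identifies these sets: one runs the discrete heat equation from the initial configuration, and asks whether the solution tends to the prescribed density (\cite[Chapter VIII]{lig}). Without duality much less is known, and the survey \cite{survey} describes the general problem as very hard. For one-dimensional asymmetric exclusion, sufficient conditions are given in \cite{mou,bm}.

The zero-range process with bounded rates and sitewise disorder has a maximal, or critical, equilibrium, whose density $\rho_c$ may be finite. For totally asymmetric nearest-neighbour jumps on $\Z$ at constant rate, \cite{afgl} proves convergence to it when the lower density to the left of the origin exceeds $\rho_c$. In higher dimension, \cite{fs} bounds the limit points from above. Bahadoran, Mountford, Ravishankar and Saada \cite{bmrs1,bmrs2} showed that, for asymmetric nearest-neighbour jumps on $\Z$ and under a convexity assumption, the condition
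\begin{equation}\label{cond_init}
\liminf_{n\to\infty}\frac1n\sum_{x=-n}^{-1}\eta_0(x)\ge\rho_c
\end{equation}
is necessary and sufficient. They also showed that it stops being sufficient when longer jumps are allowed, which leaves open what the right condition is. For the subcritical equilibria of the nearest-neighbour model, a sufficient condition is proved in \cite{bmrs3}.

We give a necessary and sufficient condition for each of these equilibria, in every dimension, for every finite range kernel, environment and initial law. The heat equation of the symmetric exclusion process is replaced by a nonlinear lattice equation, in which each site emits mass at the equilibrium rate corresponding to its content. The solution is given by a control problem for one random walk. For bounded initial data in an ergodic environment we derive explicit criteria, which show in particular what becomes of \eqref{cond_init} in higher dimension. To our knowledge the characterization is new even without disorder.

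The proof has three parts.

\emph{(i)} The number of jumps out of a site up to time $T$ is within $O(T^{23/24})$ of its deterministic counterpart, uniformly in the environment and the initial configuration.

\emph{(ii)} The deterministic current cannot increase quickly. Since (i) is uniform, we may restart the equation from the actual configuration at any time. This transfers the one-sided bound to the particle system on all time scales, down to a fixed one.

\emph{(iii)} When two coupled systems have different currents on a fixed time scale, their discrepancies annihilate, and they become ordered.

Several ingredients come from elsewhere. The comparison of currents through stacks of instructions is the abelian property of \cite{df}; see \cite{bf} for queueing networks. Part (i) adapts inf-convolutions and the convergence of monotone schemes from the theory of viscosity solutions (\cite{cil,bso}). The one-sided bound in (ii) is of the type of Oleinik \cite{ole} and Aronson--B\'enilan \cite{ab}, and carrying regularity down the scales is an idea from homogenization (\cite{as}). Annihilation of discrepancies goes back to \cite{lig76,and}.

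\section{Notation and results}\label{sec_results}
Let $\N=\{0,1,\dots\}$ and $\overline\N=\N\cup\{\infty\}$. We write $|x|$ for the sup norm on $\Z^d$, $B(x,r)$ for the closed ball, and $B(r)=B(0,r)$. Fix a finitely supported probability $p$ on $\Z^d\setminus\{0\}$ whose support generates the group $\Z^d$. No assumption is made on its mean. An environment is any function $\alpha:\Z^d\to(0,1]$ with $c:=\inf\alpha>0$. Let $g:\overline\N\to[0,1]$ be nondecreasing, with
$$g(0)=0<g(1),\qquad \lim_{n\to\infty}g(n)=g(\infty)=1 .$$
The zero-range process $(\eta_t)$ lives on the compact space ${\bf X}=\overline\N^{\Z^d}$ and has generator
$$L^\alpha f(\eta)=\sum_{x,z}\alpha(x)g(\eta(x))p(z)\,[f(\eta-\delta_x+\delta_{x+z})-f(\eta)],$$
where $\infty\pm1=\infty$. We denote by $J_t(x)$ the number of jumps out of $x$ up to time $t$.

For $\beta\in[0,1)$ let
$$\theta_\beta(n)=\frac1{Z(\beta)}\frac{\beta^n}{g(1)\cdots g(n)},\qquad R(\beta)=\sum_n n\,\theta_\beta(n),$$
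where $Z(\beta)$ normalizes. Set $\theta_1=\delta_\infty$ and $R(1)=\infty$. The mean of $g$ under $\theta_\beta$ is $\beta$. For $\lambda\in[0,c]$, the product measure $\mu^\alpha_\lambda$ with marginals $\theta_{\lambda/\alpha(x)}$ is invariant. We call $\lambda$ its fugacity, and $\mu_c^\alpha$ the critical measure. We use two assumptions.

\medskip
(G1) The sequence $n(1-g(n))$ has a finite limit.

(G2) The function $R$ is convex.
\medskip

\noindent Condition (G2) holds when $g$ is concave (\cite[Proposition 3.1]{bs}). So both hold for ${\bf 1}_{\{n\ge1\}}$, $\min(n/k,1)$, $1-q^n$ and $n/(n+b)$.

Let $\varphi:[0,\infty]\to[0,1]$ be the inverse of $R$, extended by $0$ to negative arguments. Put
$$\varphi_x=\alpha(x)\varphi,\qquad Df(x)=\sum_zp(z)[f(x-z)-f(x)].$$
Given $\eta_0\in{\bf X}$, the \emph{deterministic equation} is
\begin{equation}\label{mf}
\partial_tU_t(x)=\varphi_x(m_t(x)),\qquad m_t=\eta_0+DU_t,\qquad U_0=0 .
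\end{equation}
As $\varphi$ is bounded and Lipschitz (Lemma \ref{lem_R}), it has a unique solution in $\ell^\infty(\Z^d)$. We write $\Lambda_t=\partial_tU_t\in[0,1]$. In terms of $m$ alone, the equation is
$$\partial_tm_t(x)=\sum_yp(x-y)\varphi_y(m_t(y))-\varphi_x(m_t(x)),\qquad m_0=\eta_0,$$
which shows that $m_t\ge0$. Our main result is the following.

\begin{theorem}\label{th_main}
Assume (G1) and (G2). Let $\alpha$ be any environment, let $\lambda\in[0,c]$, and let $\eta_0$ have any law on ${\bf X}$. The following are equivalent as $t\to\infty$.
\begin{itemize}
\item[(i)] $\eta_t$ converges in distribution to $\mu^\alpha_\lambda$.
\item[(ii)] For every $x$, $m_t(x)\to R(\lambda/\alpha(x))$ in probability.
\item[(iii)] For every $x$, $U_t(x)/t\to\lambda$ in probability.
\item[(iv)] For every $x$, $J_t(x)/t\to\lambda$ in probability.
\end{itemize}
\end{theorem}

For a fixed initial configuration, (ii) and (iii) involve no randomness. The link between the process and the equation is the next estimate, which needs no convexity and no averaging property of $\alpha$ or $\eta_0$.

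\begin{theorem}\label{th_approx}
Assume (G1). For each $k$ there is a constant $C_k$, depending only on $k,d,p,g$, such that for every environment, every $\eta_0\in{\bf X}$, every $x$ and every $T\ge1$,
$$\Prob\Big(\sup_{t\le T}|J_t(x)-U_t(x)|>20\,T^{23/24}\Big)\le C_kT^{-k}.$$
\end{theorem}

Condition (iii) can be read on a single random walk. Under $P_x$, let $(X_k)$ start at $x$ and make the step $-z$ with probability $p(z)$. Set
$$S_n=\sum_{k<n}\eta_0(X_k),\qquad \varphi_x^*(v)=\sup_{m\ge0}[\varphi_x(m)-vm].$$
A \emph{control} is a predictable process $v_s\in[0,1]$, the rate at which a walker makes the next step of $X$. Let $N_s$ be the number of steps made by time $s$, and $Y_s=X_{N_s}$.

\begin{proposition}\label{prop_var}
Assume (G2). For $\eta_0\in\N^{\Z^d}$,
\begin{equation}\label{var}
U_t(x)=\min_{v}E_x\Big[S_{N_t}+\int_0^t\varphi^*_{Y_s}(v_s)\,ds\Big].
\end{equation}
\end{proposition}

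For $g(n)={\bf 1}_{\{n\ge1\}}$ one has $\varphi_x^*(v)=(\sqrt{\alpha(x)}-\sqrt v)_+^2$. Formula \eqref{var} is a lattice form, in any dimension, of the Hopf--Lax formula that appears for $d=1$ in \cite{sk}.

Suppose now that $\alpha$ is stationary and ergodic, so that $c$ is the essential infimum of $\alpha(0)$. Let $\oR(\lambda)$ be the mean of $R(\lambda/\alpha(0))$ for $\lambda<c$, and let $\rho_c=\oR(c-)$.

\begin{theorem}\label{th_explicit}
Assume (G1) and (G2). For almost every ergodic environment, the following holds for every bounded $\eta_0\in\N^{\Z^d}$.
\begin{itemize}
\item[(a)] In any dimension, $\eta_t$ converges in distribution to $\mu_c^\alpha$ if and only if, for all $\rho<\rho_c$ and all $x$,
\begin{equation}\label{cond_stop}
\lim_{n\to\infty}\frac1n\sup_{\tau\le n}E_x\Big[\sum_{k<\tau}\big(\rho-\eta_0(X_k)\big)\Big]=0,
\end{equation}
where $\tau$ ranges over stopping times of $X$.
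\item[(b)] Let $d=1$ and $\sum_zzp(z)>0$. Then $\eta_t$ converges in distribution to $\mu_c^\alpha$ if and only if \eqref{cond_init} holds. For $\lambda<c$, it converges to $\mu^\alpha_\lambda$ if and only if
$$\lim_{n\to\infty}\frac1n\sum_{x=-n}^{-1}\eta_0(x)=\oR(\lambda).$$
\end{itemize}
\end{theorem}

Boundedness cannot be dropped from (b), by the counterexample of \cite{bmrs1}, whose particles sit in isolated peaks. Formula \eqref{var} shows why peaks are special: the walker may jump over one, or stop on it and pay at most $1$ per unit of time instead of its mass.

Condition (G2) is stronger than the weak convexity assumed in \cite{bmrs1,bmrs2}, and (G1) is not needed there. We do not know what replaces Theorem \ref{th_main} when $R$ is not convex.

\section{Preliminaries}
Constants $C,C_k$ never depend on the initial configuration. Unless stated otherwise, they do not depend on the environment either. An event depending on a large parameter $T$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $k$, it fails with probability at most $C_kT^{-k}$. Polynomially many such events hold simultaneously w.o.p.

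\subsection{Harris construction}
Each site has a Poisson clock of rate one. Each ring carries a uniform mark in $[0,1]$ and a step $z$ with law $p$. A ring at $x$ moves a particle to $x+z$ if its mark is at most $\alpha(x)g(\eta(x))$. Using the same rings for several processes gives the \emph{basic coupling}. It preserves an order $\eta\le\xi$, and every jump of $\eta$ is then a jump of $\xi$. This remains true if the environment of $\xi$ is raised at sites where $\xi$ is infinite.

In the \emph{stack construction} we keep the clocks and marks, but attach to each site an independent stack $(Z^x_j)_{j\ge1}$ of i.i.d.\ steps. The $j$-th jump out of $x$ uses $Z_j^x$. Both constructions give the same law to $(\eta_t,J_t)_{t\ge0}$.

\subsection{Finite propagation}
\begin{lemma}\label{lem_prop}
Let $t\ge1$ and $r\ge Ct$. Suppose two systems, each on $\Z^d$ or on a torus containing $B(x,r)$, have the same environment and initial configuration in that ball. Under the basic coupling, with probability at least $1-Ce^{-r/C}$, they have the same occupation numbers and jumps at $x$ up to time $t$. Their solutions of \eqref{mf} differ at $x$ by at most $Ce^{-r/C}$ up to time $t$.
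\end{lemma}
\begin{proof}
A difference at $x$ requires a chain of $n\ge r/C$ successive rings, each at a site within one jump of the previous one, ending at $x$. The mean number of such chains is at most $(Ct)^n/n!$. Iterating the integral form of \eqref{mf} $n$ times bounds the difference of the solutions by $t(2t)^n/n!$.
\end{proof}

\subsection{Currents}
For an $\N$-valued function $u$ of the site, let
$$\Phi u(x)=\sum_y\#\{j\le u(y):y+Z^y_j=x\}-u(x),\qquad M[u]=\Phi u-Du .$$
In the stack construction,
\begin{equation}\label{balance}
\eta_t=\eta_0+\Phi J_t=\eta_0+DJ_t+M[J_t].
\end{equation}

\begin{lemma}\label{lem_abel}
On a finite torus, let $A$ be a set of sites and $v$ an $\N$-valued function. Let $\zeta$ use the stacks $(Z^x_j)_{j\ge1}$ and let $\zeta'$ use $(Z^x_{v(x)+j})_{j\ge1}$, with the same clocks and marks, and with environments that agree on $A$. Denote their jump counts by $J,J'$. Suppose that $\zeta_0+\Phi v\le\zeta_0'$ on $A$, and that $J_s\le v+J'_s$ off $A$ for all $s\le h$. Then $J_h\le v+J'_h$ everywhere.
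\end{lemma}
\begin{proof}
Consider the first ring that violates $J\le v+J'$. It occurs at some $x\in A$. Just before it, the inequality holds everywhere, with equality at $x$. So at that moment
$$\zeta(x)=\zeta_0(x)+\Phi J(x)\le\zeta_0(x)+\Phi(v+J')(x)\le\zeta'(x).$$
Hence $\zeta'$ jumps if $\zeta$ does, a contradiction.
\end{proof}

For a function $F$ of time we write
$$F[s,t]=\frac{F(t)-F(s)}{t-s},\qquad\nabla^2_hF(t)=F(t+h)+F(t-h)-2F(t).$$
We let $J^x$ and $U^x$ denote the functions $t\mapsto J_t(x)$ and $t\mapsto U_t(x)$. Thus $J^x[s,t]$ is the mean current out of $x$ during $[s,t]$. The identities
\begin{equation}\label{dyadic}
\begin{aligned}
F[t,t+h]&=F[t,t+2h]-\nabla_h^2F(t+h)/(2h),\\
F[t-h,t]&=F[t-2h,t]+\nabla_h^2F(t-h)/(2h)
\end{aligned}
\end{equation}
will be used repeatedly. They show that upper bounds on second differences control the slope on a short interval from both sides. The lower bound comes from longer intervals with the same left end, and the upper bound from longer intervals with the same right end.

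\subsection{The deterministic equation}
\begin{lemma}\label{lem_R}
We have $R'\ge1$. Under (G1), a variable with law $\theta_\beta$, $\beta\le1-\delta$, has $L^k$ norm at most $C_k/\delta$. Under (G1) and (G2), there is $\gamma>1$ such that for all $m,m'\in[0,\infty)$,
\begin{equation}\label{gap}
\varphi\Big(\frac{m+m'}2\Big)\ge\frac{\varphi(m)+\varphi(m')}2+\frac1C|\varphi(m)-\varphi(m')|^\gamma .
\end{equation}
\end{lemma}
\begin{proof}
For $\beta<\beta'$, couple $\xi\le\xi'$ with laws $\theta_\beta,\theta_{\beta'}$. Then $\beta'-\beta=\Exp[g(\xi')-g(\xi)]\le\Exp[\xi'-\xi]$, which gives $R'\ge1$. Under (G1), the ratio $\theta_\beta(n+1)/\theta_\beta(n)=\beta/g(n+1)$ is at most $1-\delta/2$ for $n\ge C/\delta$. This gives the moment bound.

Let $\chi$ be the limit in (G1). The sequence $1/(g(1)\cdots g(n))$ is regularly varying with index $\chi$. By Karamata's Abelian theorem (\cite{bgt}),
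$$Z^{(j)}(\beta)/Z(\beta)\sim(\chi+1)\cdots(\chi+j)(1-\beta)^{-j}\qquad(\beta\uparrow1).$$
Since $R=\beta Z'/Z$, it follows that $R'(\beta)\le C(1-\beta)^{-2}$ and $R''(\beta)\to\infty$. So the nonnegative analytic function $R''$ has finitely many zeros in $[0,1)$, each of finite order. Hence there is $j$ such that, for $\beta<\beta'<1$, $u=\beta'-\beta$ and $\bar\beta=(\beta+\beta')/2$,
$$\tfrac12\big(R(\beta)+R(\beta')\big)\ge R(\bar\beta)+u^j/C .$$
On $[\bar\beta,\bar\beta+u/4]$ we have $R'\le Cu^{-2}$. Applying $\varphi$, we find that $\varphi$ of the left side is at least $\bar\beta+\min(u/4,u^{j+2}/C)$.
\end{proof}

\begin{lemma}\label{lem_concave}
Assume (G1) and (G2), and let $\vartheta=1/(\gamma-1)$. For $0<h\le t$,
\begin{equation}\label{semiconcave}
\nabla_h^2U^x(t)\le Ch(h/t)^\vartheta .
\end{equation}
For $0<h\le t/2$,
\begin{equation}\label{tauber}
U^x[t,t+h]-C(h/t)^\vartheta\le\Lambda_t(x)\le U^x[t-h,t]+C(h/t)^\vartheta .
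\end{equation}
\end{lemma}
\begin{proof}
We first note a comparison principle. Let $V$ be bounded on bounded time intervals, with $V_0=0$ and $\partial_sV\le\varphi_x(\eta_0+DV)$. Then $F=V-U$ satisfies $\partial_sF\le a\,DF$ for some $a=a_s(x)\in[0,1]$. Hence $\partial_s(e^sF)\le e^s\sup F^+$, and Gronwall's lemma gives $V\le U$.

Let $\beta=h/t$, $\bar U_s=\frac12(U_{(1+\beta)s}+U_{(1-\beta)s})$, and $m^\pm=m_{(1\pm\beta)s}(x)$. By \eqref{gap},
\begin{align*}
\partial_s\bar U_s(x)&=\frac{\varphi_x(m^+)+\varphi_x(m^-)}2+\frac\beta2\big(\varphi_x(m^+)-\varphi_x(m^-)\big)\\
&\le\varphi_x\big(\eta_0(x)+D\bar U_s(x)\big)+\sup_{u\ge0}(\beta u-u^\gamma/C).
\end{align*}
This is also true when $\eta_0(x)=\infty$. The supremum is at most $C\beta^{1+\vartheta}$. The comparison principle, applied to $\bar U_s-C\beta^{1+\vartheta}s$ at $s=t$, gives \eqref{semiconcave}. To obtain \eqref{tauber}, sum \eqref{dyadic} over the scales $h/2,h/4,\dots$.
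\end{proof}

\section{Proof of Theorem \ref{th_approx}}\label{sec_approx}
We may assume $T$ large. By Lemma \ref{lem_prop}, we may work on the torus of side $\lceil T^2\rceil$. In this section
$$\delta=T^{-1/24},\qquad\ell=\delta T,\qquad h=\delta^3T,\qquad\cE=\delta h=T^{5/6}.$$
W.o.p., at each site $x$ and in each interval $[s,t]\subset[0,T]$, the number of rings with mark at most $\alpha(x)$ is bounded by $\alpha(x)(t-s)+\cE$. We call this the \emph{clock bound}.

\subsection{Fluctuation bounds}
Let $\cG=(T^{-1}-D)^{-1}=\int_0^\infty e^{-s/T}e^{sD}ds$, so that $D\cG=\cG/T-I$. Under $e^{sD}$, the number of steps of a given type is a Poisson variable independent of the other steps. Therefore $e^{sD}(x,y)\le C(s^{-1/2}+T^{-2})$. It follows that $f=\cG(x,\cdot)$ satisfies
\begin{equation}\label{green}
\sum_yf(y)=T,\quad\max f\le C\sqrt T,\quad\sum_{y,z}p(z)\big(f(y+z)-f(y)\big)^2\le2f(x).
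\end{equation}
The last bound is obtained by multiplying the equation for $f$ by $f$ and summing.

\begin{lemma}\label{lem_noise}
The following hold w.o.p.\ at all sites.
\begin{itemize}
\item[(a)] Suppose the stacks are read one step at a time, at most $6T$ steps from each, and each choice of stack depends only on the steps already read and on independent randomness. If $u$ counts the steps read, then $|\cG M[u]|\le T^{4/5}$ at every stage.
\item[(b)] If $\xi$ has a product law with marginals $\theta_{\beta(x)}$, $\beta(x)\le1-\delta$, then $|\cG(\xi-\Exp\xi)|\le T^{4/5}$.
\item[(c)] If $\lambda/\alpha\le1-\delta$ everywhere, the process started from $\mu^\alpha_\lambda$ satisfies $|J_s-\lambda s|\le\cE$ for all $s\le T$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Reading the step $Z$ at $y$ adds $f(y+Z)-\sum_zp(z)f(y+z)$ to $\cG M[u](x)$. This is a martingale increment, bounded by $2\max_{z:p(z)>0}|f(y+z)-f(y)|$. By \eqref{green}, the squares of these bounds over all steps read add up to at most $CT^{3/2}$. The Azuma--Hoeffding maximal inequality bounds the failure probability at $x$ by $2\exp(-T^{1/10}/C)$.

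(b) We have $\sum f^2\le CT^{3/2}$. By Lemma \ref{lem_R} and the Marcinkiewicz--Zygmund inequality, the $L^k$ norm is at most $C_kT^{3/4}/\delta=C_kT^{19/24}$, and $19/24<4/5$.

(c) Call the process $\xi$. By \eqref{balance},
$$J_s=T^{-1}\cG J_s+\cG\big(\xi_0-\xi_s+M[J_s]\big).$$
For fixed $s$, the second term is at most $3T^{4/5}$ in absolute value w.o.p., by (a), (b) and the clock bound. The first term, at $x$, equals
$$\int_0^s\sum_y\frac{f(y)}T\,\alpha(y)g(\xi_u(y))\,du$$
plus a martingale of $L^k$ norm at most $C_k\sqrt T$. At each time the integrand is a weighted average of independent bounded variables of mean $\lambda$. It is therefore within $C_kT^{-1/4}$ of $\lambda$ in $L^k$. This proves the bound, with $\cE/2$, at integer times. Monotonicity of $J_s$ gives the rest.
\end{proof}

By Lemma \ref{lem_prop}, statement (c) also holds at any given site of $\Z^d$.

\subsection{Comparison with an equilibrium}
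\begin{lemma}\label{lem_step}
Let $\sigma=1$ and $\lambda\ge0$, or $\sigma=-1$ and $\lambda\le1$. Let $\eta$ be a configuration and $w$ a function with values in $[0,4T]$ such that
\begin{equation}\label{hyp_step}
\sigma\big[\varphi_x\big(\eta(x)+\sigma Dw(x)\big)-\lambda\big]\le0\quad\text{whenever }w(x)<2h .
\end{equation}
Then w.o.p.\ the process started from $\eta$ satisfies $\sigma(J_h-\lambda h)\le w+6\cE$ at all sites.
\end{lemma}
\begin{proof}
Let $\bar\lambda=\lambda+\sigma\delta$. If $\bar\lambda<0$ or $\bar\lambda+\delta>1$, the conclusion follows from $0\le J_h\le h+\cE$. Otherwise let $\bar\alpha=\max(\alpha,\bar\lambda+\delta)$, and let $\xi_0$ have law $\mu^{\bar\alpha}_{\bar\lambda}$. Note that $\bar\lambda/\bar\alpha\le1-\delta$. Put
$$A=\{x:\ w(x)<2h,\ \alpha(x)\ge\bar\lambda+\delta\}.$$
On $A$ the two environments agree. When $\sigma=-1$, the second condition follows from the first, by \eqref{hyp_step}.

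Let $(\zeta_0,\zeta_0')=(\eta,\xi_0)$ if $\sigma=1$, and $(\zeta_0,\zeta_0')=(\xi_0,\eta)$ if $\sigma=-1$. Since $R'\ge1$, \eqref{hyp_step} gives
\begin{equation}\label{margin}
\zeta_0'-\zeta_0\ge Dw+\delta+\sigma(\xi_0-\Exp\xi_0)\quad\text{on }A .
\end{equation}

We construct a function $v$ by reading the stacks. First read $v(x)=\lceil w(x)+3\cE\rceil$ steps at each $x\notin A$, and set $v=0$ on $A$. Then, as long as some $x\in A$ has $\zeta_0(x)+\Phi v(x)>\zeta'_0(x)$, read one more step at the first such site. Stop in any case if $\max v$ reaches $5T$.

At every stage, $\zeta_0+\Phi v\ge\zeta_0'$ on $A\cap\{v>0\}$. Let $y=\cG\big(\sigma(\xi_0-\Exp\xi_0)-M[v]\big)$. By Lemma \ref{lem_noise}, w.o.p.\ $|y|\le2T^{4/5}$ at every stage. On $A\cap\{v>0\}$, \eqref{margin} then gives
$$D(v-w+y)\ge\delta+y/T>0 .$$
So the maximum of $v-w+y$ is attained outside $A\cap\{v>0\}$, where $v-w\le3\cE+1$. Consequently $v\le w+4\cE$ everywhere. In particular the level $5T$ is not reached, and the procedure ends with $\zeta_0+\Phi v\le\zeta_0'$ on $A$.

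The unread steps are i.i.d.\ and independent of $\xi_0$. Run $\zeta$ with the full stacks and $\zeta'$ with the unread ones, using the environment $\alpha$ for the process started from $\eta$ and $\bar\alpha$ for the one started from $\xi_0$. Each process has its correct law. We check the hypothesis of Lemma \ref{lem_abel} off $A$.
\begin{itemize}
\item If $w(x)\ge2h$, the clock bound shows that $\zeta$ makes at most $v(x)$ jumps from $x$.
\item Otherwise $\sigma=1$ and $\alpha(x)<\bar\lambda+\delta$. By the clock bound and Lemma \ref{lem_noise}(c), up to any time $s\le h$ the process $\zeta$ makes at most $\delta h+2\cE=3\cE$ more jumps from $x$ than $\zeta'$.
\end{itemize}
Lemma \ref{lem_abel} and Lemma \ref{lem_noise}(c) now give $\sigma(J_h-\bar\lambda h)\le v+\cE$, which is the result.
\end{proof}

\subsection{Iteration}
Let $\tilde J_t=J_t-\cG M[J_t]$. By \eqref{balance} and Lemma \ref{lem_noise}(a), w.o.p., for all $t\le T$,
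\begin{equation}\label{tilde}
|\tilde J_t-J_t|\le T^{4/5},\qquad\eta_t=\eta_0+D\tilde J_t+\varepsilon_t\quad\text{with }|\varepsilon_t|\le\delta .
\end{equation}
Fix $\sigma\in\{1,-1\}$. Let $Q(r)=r^2/(2\ell)$ and
$$\Psi_t(x)=\min_{s\ge0}\big[\sigma U_s(x)+Q(t-s)\big].$$
Then $\sigma U_t-\ell/2\le\Psi_t\le\sigma U_t$. We prove by induction that, w.o.p., at all multiples $t$ of $h$ in $[2\ell,T]$,
\begin{equation}\label{induction}
\sigma\tilde J_t\le\Psi_t+e_t,\qquad e_t:=6\ell+12\,\cE\,t/h .
\end{equation}
At the first such time this follows from the clock bound.

Suppose that \eqref{tilde}, \eqref{induction} and the clock bound hold up to time $t$, and condition on the past. Fix a site $x_0$, and let $s_0$ be a minimizer for $\Psi_{t+h}(x_0)$. It is positive because $t\ge2\ell$. Put $\lambda_0=\sigma(t-s_0)/\ell$. The first order condition gives $\lambda_0=\Lambda_{s_0}(x_0)-\sigma\delta^2$. Define
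$$W(x)=\min_{s\ge0}\big[\sigma U_s(x)+Q(t-s)+Q(s-s_0)\big],\qquad w=W+e_t-\sigma\tilde J_t,$$
and let $s(x)$ be a minimizer for $W(x)$, which is again positive. The term $Q(s-s_0)$ ensures that only one value of the current matters at the sites where $w$ is small.

Indeed, by \eqref{induction} we have $Q(s(x)-s_0)\le w(x)\le4T$. So $w(x)<2h$ implies $|s(x)-s_0|\le2\delta\ell$. The first order condition for $s(x)$ then gives
$$\sigma\Lambda_{s(x)}(x)=\sigma\lambda_0-2(s(x)-s_0)/\ell\le\sigma\lambda_0+4\delta .$$
Using $s(x)$ as a competitor at the other sites, we get $DW(x)\le\sigma DU_{s(x)}(x)$. By \eqref{tilde}, $\eta_t+\sigma Dw=\eta_0+\sigma DW+\varepsilon_t$. As $\varphi_x$ is nondecreasing and $1$-Lipschitz, we conclude that \eqref{hyp_step} holds for $\eta=\eta_t$ and $\lambda=\lambda_0+5\sigma\delta$.

Lemma \ref{lem_step} and \eqref{tilde} yield, w.o.p.,
$$\sigma\tilde J_{t+h}(x_0)\le W(x_0)+e_t+\sigma\lambda_0h+12\,\cE .$$
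On the other hand, by convexity of $Q$,
$$\Psi_{t+h}(x_0)\ge\sigma U_{s_0}(x_0)+Q(t-s_0)+\sigma\lambda_0h\ge W(x_0)+\sigma\lambda_0h .$$
A union bound over $x_0$ proves \eqref{induction} at time $t+h$.

Since $e_t\le18\,\delta T$, the two signs together give $|J_t-U_t|\le19\,\delta T$ at the times considered. The clock bound handles the times in between and those before the first one. \qed

\section{Ordering of processes with different currents}
From now on we assume (G1) and (G2). The next lemma is the microscopic form of \eqref{semiconcave}.

\begin{lemma}\label{lem_second}
There is $\kappa>0$ with the following property. Let $T=h^{49/48}$. For any environment, initial configuration and site $x$, w.o.p.\ in $h$,
$$\nabla^2_hJ^x(t)\le h^{1-\kappa}\quad\text{for all }t\in[T,2T].$$
\end{lemma}
\begin{proof}
By Theorem \ref{th_approx} on $[0,3T]$ and \eqref{semiconcave}, the left side is at most $CT^{23/24}+Ch^{1-\vartheta/48}$. Moreover $\frac{49}{48}\cdot\frac{23}{24}<1$.
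\end{proof}

We now consider two processes. Fix $a\ge0$, $\delta>0$ and $\Sigma\subset\Z^d$. Let $\alpha,\alpha'$ be environments with values in $[c,1]$ such that
\begin{equation}\label{envs}
\alpha'=\alpha\ge a+3\delta\ \text{ off }\Sigma,\qquad\alpha'\ge\alpha+\delta\ \text{ on }\Sigma .
\end{equation}
Let $\zeta,\zeta'$ evolve in $\alpha,\alpha'$ under the basic coupling, with jump counts $J,J'$. Their joint initial law is arbitrary, except that $\zeta_0'=\infty$ on $\Sigma$. The set $\Sigma$ will only be needed for the critical measure.

\begin{proposition}\label{prop_order}
Let $H$ be a power of two and $L=H^4$. Let $\cB$ be the event that, for some $x\in B(L^2)$ and some $[s,s+H]\subset[0,L]$,
$$J^x[s,s+H]>a\quad\text{or}\quad J'^x[s,s+H]<a+3\delta .$$
Then, with $C$ depending only on $d,p,g,c,\delta$,
$$\Prob\big(\zeta_L(x)>\zeta'_L(x)\text{ for some }x\in B(H)\big)\le C\big(L^{d+2}\,\Prob(\cB)^{1/2}+L^{-1}\big).$$
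\end{proposition}
\begin{proof}
We may assume $L$ large. Let $(\cF_s)$ be the filtration of the coupling.

\emph{Step 1: truncation and discrepancies.} Suppose $x\in B(L^2)\setminus\Sigma$ and $\zeta_0(x)>L^2$. Then w.o.p.\ $\zeta(x)\ge L$ throughout $[0,H]$ and $J^x[0,H]>a$, so that $\cB$ occurs. Replace $\zeta_0$ by $\min(\zeta_0,L^2)$ off $\Sigma$. By Lemma \ref{lem_prop}, outside $\cB$ this w.o.p.\ changes nothing in $B(2L)$ up to time $L$. So it is enough to prove the bound when $\zeta_0\le L^2$ off $\Sigma$, with $B(2L)$ in place of $B(L^2)$ in the definition of $\cB$.

We say that a site $x\notin\Sigma$ holds $(\zeta(x)-\zeta'(x))^+$ \emph{pluses}. If only $\zeta$ jumps from $x$, then $x$ holds a plus, and one plus moves with the jump. It is destroyed on arrival if the target is in $\Sigma$ or has $\zeta<\zeta'$. If only $\zeta'$ jumps, one plus at the target is destroyed, if there is any. No plus is ever created. We label the pluses, and always move or destroy the lowest label at a site. A given plus jumps only at rings of its own site, hence at rate at most one. A destroyed plus is regarded as staying where it disappeared.

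\emph{Step 2: forcing a destruction.} Let $h_0$ be a large power of two, chosen in Step 3 independently of $L$. Put
$$h_j=2^jh_0,\qquad T_j=h_j^{49/48},\qquad r_0=T_0^{3/2},$$
and define $n$ by $h_n=H$. Since the support of $p$ generates $\Z^d$, there is $r=Cr_0\ge r_0$ with the following property. Whenever $|x-y|\le r_0$, there are paths from $x$ and from $y$ to a common endpoint, inside $B(y,r/2)$, each made of at most $r$ steps in the support of $p$. Let $K_0=k_0+Ch_0$, where $g(k_0)\ge1-\delta$ and $C$ is fixed in Step 3.

Call the situation of a plus at $y$ \emph{favourable} if
\begin{itemize}
\item some $x\in B(y,r_0)\setminus\Sigma$ has $\zeta(x)<\zeta'(x)$, and
\item $\zeta\le K_0$ on $B(y,2r)\setminus\Sigma$.
\end{itemize}
Let $K=1+K_0\,\#B(2r)$. We say that a destruction at a site $w$ \emph{charges} the destroyed plus. It also charges all the pluses in $B(w,r)$, provided there are at most $K$ of them. Thus it charges at most $K+1$ pluses.

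We claim that a plus in a favourable situation is charged within unit time, by a destruction in $B(y,r/2)$, with probability at least $c_0>0$ independent of $L$. To see this, we prescribe all the rings that can affect $B(y,2r)$, until the first destruction in that ball. Note that a ring with mark at most $cg(1)$ moves a particle of each process that has one at the site.

First follow the path from $y$. At each of its sites, use $K$ such rings directed to the next site. This empties the site and carries its pluses forward. If no destruction occurs, a plus reaches the endpoint and $x$ has not been touched.

Next follow the path from $x$. At a site outside $\Sigma$ where $\zeta<\zeta'$, $K$ such rings send at least one unaccompanied $\zeta'$ particle to the next site. At a site of $\Sigma$, one ring with mark in $(\alpha,\alpha']$ does so. This particle either destroys a plus, or arrives at a site which is then in $\Sigma$ or has $\zeta<\zeta'$. A destruction occurs at the endpoint at the latest.

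The number of prescribed rings is bounded, and their marks lie in intervals of length at least $\min(cg(1),\delta)$. The given plus stays in $B(y,r/2)$, and $B(y,2r)$ never holds more than $K$ pluses. The claim follows.

\emph{Step 3: reaching a favourable situation.} Let $\Theta=3T_n$ and $s\le L-\Theta$. Consider a plus present in $B(L)$ at time $s$, with trajectory $Y$. Let $\cK$ be the event that it is charged during $(s,s+\Theta]$ by a destruction within distance $2\sqrt L$ of $Y_s$. We show that
\begin{equation}\label{charged}
\Prob(\cK\,|\,\cF_s)\ge c_0\big(\tfrac12-\Prob(\cB\,|\,\cF_s)\big).
\end{equation}

Put $u=s+\frac32T_n$ and $s_j=u-\frac32T_j$ for $0\le j\le n$. We restart Lemma \ref{lem_second} at time $s_j$, on scale $h_j$, around the current position of the plus. Precisely, let $G_j$ be the event that
\begin{itemize}
\item the jumps of $Y$ during $[s_j,u+h_0]$ have total length at most $T_j^{3/2}$, and
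\item $\nabla^2_{h_j}J^x(t)$ and $\nabla^2_{h_j}J'^x(t)$ are at most $h_j^{1-\kappa}$ for all $x\in B(Y_{s_j},T_j^2)$ and $|t-u|\le T_j/2$.
\end{itemize}
By the Markov property at $s_j$ and a union bound, $\Prob(G_j^c\,|\,\cF_s)\le C/h_j$.

Let $G'$ be the event that, during $[u,u+h_0]$, each site $x$ within one jump of $B(Y_u,3r)$ has at most $2h_0$ rings, of which more than $(\alpha(x)-2\delta)h_0$ have mark at most $\alpha(x)g(k_0)$. Its conditional probability tends to one as $h_0\to\infty$.

Choose $h_0$ so large that $G=G'\cap\bigcap_jG_j$ has conditional probability at least $1/2$, that $\sum_jh_j^{-\kappa}\le\delta$, and that $T_j\ge2h_j$ and $3r+T_j^{3/2}\le T_j^2$ for all $j$.

Suppose $G\setminus\cB$ occurs. Then $Y$ stays within $T_n^{3/2}\le\sqrt L$ of $Y_s$ until time $u+h_0$. The ball $B(Y_u,3r)$ is contained in $B(2L)$ and in every $B(Y_{s_j},T_j^2)$. For $x$ in this ball, summing \eqref{dyadic} over $h_0,\dots,h_{n-1}$ gives
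\begin{align*}
J^x[u,u+h_0]&\le J^x[u+h_0-H,u+h_0]+\delta\le a+\delta,\\
J'^x[u,u+h_0]&\ge J'^x[u,u+H]-\delta\ge a+2\delta .
\end{align*}
Let $x\in B(Y_u,3r)\setminus\Sigma$. If $\zeta(x)\ge k_0$ throughout $[u,u+h_0]$, then $G'$ and \eqref{envs} would give $J^x[u,u+h_0]>a+\delta$. So $\zeta(x)<k_0$ at some time. By the bound on the number of rings, $\zeta(x)\le K_0$ throughout, for a suitable $C$ in the definition of $K_0$.

Suppose the plus is still alive at time $u+h_0$. Then $x=Y_u\notin\Sigma$, and $\zeta'$ makes more jumps from $x$ than $\zeta$ during $[u,u+h_0]$. So $\zeta(x)<\zeta'(x)$ at some time of this interval. At that time the plus is within $r_0$ of $x$, and its situation is favourable.

Let $\tau$ be the first time in $[s,u+h_0]$ at which the plus is within $\sqrt L$ of $Y_s$ and is either destroyed or in a favourable situation. We have shown that $\tau$ exists on $G\setminus\cB$. Step 2 and the strong Markov property at $\tau$ give \eqref{charged}.

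\emph{Step 4: extinction.} Let $\omega(x)=e^{-|x|/\sqrt L}$, and let $N_s$ be the sum of $\omega$ over the pluses present at time $s$. By Step 1, $\|\zeta_s(x)\|_2\le2L^2$ for $x\notin\Sigma$ and $s\le L$. Hence $\|N_s\|_2\le CL^{d+2}$, and the pluses outside $B(L)$ contribute at most $C/L$ to $\Exp N_s$.

A jump changes the weight of a plus by a factor $1+O(L^{-1/2})$, and $\Theta=o(\sqrt L)$. So, if $\Xi$ is the sum of $\omega$ over the sites of the destructions in $(s,s+\Theta]$, counted with multiplicity,
$$\Exp N_{s+\Theta}\le(1+o(1))\,\Exp N_s-\Exp\,\Xi .$$
The sum of $\omega(Y_s){\bf 1}_\cK$ over the pluses in $B(L)$ is at most $e^2(K+1)\,\Xi$. By \eqref{charged} and the Cauchy--Schwarz inequality, there is $c_1>0$ independent of $L$ such that
$$\Exp N_{s+\Theta}\le(1-c_1)\,\Exp N_s+C\big(L^{d+2}\,\Prob(\cB)^{1/2}+L^{-1}\big).$$
We iterate this $\lfloor L/\Theta\rfloor\ge\sqrt L$ times, ending at time $L$. This bounds $\Exp N_L$ by the right side of the proposition. Since $\omega\ge1/e$ on $B(H)$, the proof is complete.
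\end{proof}

\section{Proof of Theorem \ref{th_main}}
By Theorem \ref{th_approx}, (iii) and (iv) are equivalent. Condition (ii) says that $\Lambda_t(x)\to\lambda$ in probability, so it implies (iii).

Assume (iii). As $U^x$ is $1$-Lipschitz, $\sup_{s\in[t/4,4t]}|U_s(x)-\lambda s|/t\to0$ in probability. Apply \eqref{tauber} with $h$ a small fixed multiple of $t$, and then let the multiple tend to zero. We obtain, for every $x$,
\begin{equation}\label{flat}
\sup_{s\in[t/2,2t]}|\Lambda_s(x)-\lambda|\to0\quad\text{in probability}.
\end{equation}
In particular (ii) holds. It remains to prove that (i) implies (iv), and that \eqref{flat} implies (i).

\medskip
\emph{Necessity.} Assume (i). The function $\psi_H(\eta)=\Exp_\eta|J_H(x)/H-\lambda|$ is continuous on ${\bf X}$. Cutting $[0,t]$ into intervals of length $H$, we get
$$\limsup_{t\to\infty}\Exp|J_t(x)/t-\lambda|\le\int\psi_H\,d\mu^\alpha_\lambda .$$
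For $\lambda<c$, the right side tends to $0$ as $H\to\infty$ by Lemma \ref{lem_noise}(c). Under $\mu_c^\alpha$, the variable $J_H(x)$ has mean $cH$ and dominates its analogue for every smaller fugacity. So the same is true for $\lambda=c$. This proves (iv).

\medskip
\emph{Sufficiency.} Assume \eqref{flat} and fix a small $\delta>0$. Constants may now depend on $c$ and $\delta$. Let $H$ be a large power of two and $L=H^4$. Let $\cB_t$ be the event that $|J^x[s,s+H]-\lambda|>\delta$ for some $x\in B(L^2)$ and some $[s,s+H]\subset[t-L,t]$. We claim that, for every $k$,
\begin{equation}\label{bad}
\limsup_{t\to\infty}\Prob(\cB_t)\le C_kL^{-k}.
\end{equation}
Let $\bar h$ be the largest power of two with $\bar h^{49/48}\le t/4$. Then $\bar h/t^{23/24}\to\infty$. By Theorem \ref{th_approx} and \eqref{flat}, with probability tending to one,
$$|J^x[s,s+\bar h]-\lambda|\le\delta/2\quad\text{for all }x\in B(L^2),\ [s,s+\bar h]\subset[t/2,2t].$$
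For each power of two $h\in[H,\bar h)$, cover $[t-L-h,t+h]$ by at most $CL$ intervals of length $h^{49/48}$. Apply Lemma \ref{lem_second} to each of them and to each site of $B(L^2)$, using the Markov property. Outside probability $C_kL^{2d+1}H^{-k}$, we get $\nabla_h^2J^x\le h^{1-\kappa}$ at all these scales, times and sites. The sum of $h^{-\kappa}$ over these scales is at most $\delta/2$ for large $H$. Summing \eqref{dyadic} proves \eqref{bad}.

We now apply Proposition \ref{prop_order} twice on the time interval $[t-L,t]$. Let $f$ be a continuous nondecreasing local function on ${\bf X}$.

\emph{Lower bound}, for $\lambda>0$. Take $\Sigma=\emptyset$, $a=\lambda-4\delta$ and $\zeta'=\eta$, and let $\zeta$ be stationary with law $\mu^\alpha_{\lambda-5\delta}$. By \eqref{bad}, and by Lemma \ref{lem_noise}(c) with $T=2H$, the event $\cB$ has probability at most $C_kL^{-k}+o(1)$ as $t\to\infty$. Letting $t\to\infty$ and then $L\to\infty$, we obtain
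$$\liminf_{t\to\infty}\Exp f(\eta_t)\ge\int f\,d\mu^\alpha_{\lambda-5\delta}.$$

\emph{Upper bound}, for $\lambda<1$. Take $\zeta=\eta$, $a=\lambda+\delta$ and $\Sigma=\{\alpha<\lambda+6\delta\}$. Let $\alpha'=\lambda+7\delta$ on $\Sigma$ and $\alpha'=\alpha$ elsewhere, so that \eqref{envs} holds. Start $\zeta'$ from $\mu^{\alpha'}_{\lambda+5\delta}$, with infinitely many particles added on $\Sigma$.

The process $\zeta'$ dominates the stationary process with law $\mu^{\alpha'}_{\lambda+5\delta}$. So its currents on scale $H$ are at least $\lambda+4\delta$ w.o.p., and $\cB$ satisfies the same bound as before. Also, with $\alpha''=\max(\alpha,\lambda+7\delta)$, the process $\zeta'$ is dominated by the stationary process with law $\mu^{\alpha''}_{\lambda+7\delta}$. Indeed, the latter is infinite on $\Sigma$ and wherever $\alpha''\ne\alpha'$. Hence
$$\limsup_{t\to\infty}\Exp f(\eta_t)\le\int f\,d\mu^{\alpha''}_{\lambda+7\delta}.$$

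As $\delta\to0$, both bounding measures converge weakly to $\mu_\lambda^\alpha$. The lower bound is trivial when $\lambda=0$, and the upper bound is trivial when $\lambda=1$. Since such functions $f$ determine weak convergence on ${\bf X}$, (i) follows. \qed

\section{Proofs of Proposition \ref{prop_var} and Theorem \ref{th_explicit}}
\begin{proof}[Proof of Proposition \ref{prop_var}]
By concavity, $\varphi_y(m)\le vm+\varphi_y^*(v)$ for $m\ge0$, with equality at $v=\varphi_y'(m)\in[0,1]$. Under a control $v$, when $Y_s=y$, the process $U_{t-s}(Y_s)$ has drift
$$-\varphi_y(m_{t-s}(y))+v_s\big(m_{t-s}(y)-\eta_0(y)\big)\ge-\varphi^*_y(v_s)-v_s\eta_0(y).$$
Equality holds for $v_s=\varphi_y'(m_{t-s}(y))$. Integrate over $[0,t]$, and note that $\int_0^tv_s\eta_0(Y_s)ds$ has the same mean as $S_{N_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_explicit}]
By Theorem \ref{th_main}, we only have to decide when $U_t(x)/t\to\lambda$ for all $x$. The steps of $X$ generate $\Z^d$, so the environment seen from $X$ is ergodic (\cite{kak}). We may therefore fix $\alpha$ such that, $P_x$-a.s.\ for every $x$, the empirical law of the $\alpha(X_k)$ converges to the law of $\alpha(0)$.

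For $\lambda<c$, let $r_\lambda(y)=R(\lambda/\alpha(y))$ and $v_\lambda(y)=1/\partial_\lambda r_\lambda(y)$. The functions $r_\lambda$ and $1/v_\lambda$ are bounded, and their averages along $X$ are $\oR(\lambda)$ and $\oR'(\lambda)$. We have
$$\varphi_y^*(v)\ge\lambda-v\,r_\lambda(y),\quad\text{with equality at }v=v_\lambda(y).$$
Below, error terms are in $L^1(P_x)$, uniformly in the control and the stopping time.

\emph{Two bounds.} The difference $\int_0^tv_sr_\lambda(Y_s)ds-\sum_{k<N_t}r_\lambda(X_k)$ is a martingale with variance $O(t)$. Also, $N_t$ is dominated by a Poisson variable of mean $t$. Hence, for every control,
\begin{equation}\label{low}
\int_0^t\varphi^*_{Y_s}(v_s)\,ds\ge\lambda t-\oR(\lambda)N_t-o(t).
\end{equation}

Next let $\tau\le n$ be a stopping time and $t=\oR'(\lambda)n$. Consider the following control. Use the rate $v_\lambda$ for the first $\tau$ steps, which takes time $\oR'(\lambda)\tau+o(n)$. Then use rate one until reaching a site with $\alpha<c+\varepsilon$, and stay there. The second phase takes time $o(n)$, by the convergence of the empirical law. It costs $o(n)$, because $\eta_0$ is bounded. The last phase costs $\varphi_y^*(0)=\alpha(y)<c+\varepsilon$ per unit of time. As $\varepsilon$ is arbitrary, \eqref{var} gives
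\begin{equation}\label{up}
U_t(x)\le ct+E_x\big[S_\tau-\oR(\lambda)\tau-(c-\lambda)\oR'(\lambda)\tau\big]+o(n).
\end{equation}

\emph{Proof of (a).} Taking $\tau=0$ in \eqref{up} gives $\limsup U_t(x)/t\le c$. Suppose \eqref{cond_stop} holds. The variable $\min(N_t,\lfloor 2t\rfloor)$ is a randomized stopping time of $X$, and randomization does not increase the supremum in \eqref{cond_stop}. So \eqref{var} and \eqref{low} give $\liminf U_t(x)/t\ge\lambda$ for every $\lambda<c$.

Conversely, suppose \eqref{cond_stop} fails for some $x$ and $\rho<\rho_c$. Choose $\lambda<c$ with $\oR(\lambda)\ge\rho$. Then \eqref{up} gives $\liminf U_t(x)/t<c$.

\emph{Proof of (b).} Let $b=\sum_zzp(z)$ and $\bar S(n)=b^{-1}\sum_{-bn<y\le0}\eta_0(y)$. We first check that
\begin{equation}\label{renewal}
\max_{k\le n}|S_k-\bar S(k)|=o(n).
\end{equation}
By the renewal theorem (\cite[\S24]{spi}), the Green function $G(y,y')$ of $X$ tends to $1/b$ as $y'-y\to-\infty$, and to $0$ as $y'-y\to+\infty$. The total numbers of visits $l(y)$ have bounded second moments, and for $y\ne y'$,
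$$E_x[l(y)l(y')]=G(x,y)G(y,y')+G(x,y')G(y',y).$$
It follows that $\sum_{-bn<y\le0}\eta_0(y)l(y)=\bar S(n)+o(n)$ in $L^2$. By the law of large numbers for $X$, this sum differs from $S_n$ by $o(n)$. Since $S$ and $\bar S$ have bounded increments, \eqref{renewal} follows.

By \eqref{renewal}, the supremum in \eqref{cond_stop} equals $\max_{k\le n}[\rho k-\bar S(k)]+o(n)$. So \eqref{cond_stop} for all $\rho<\rho_c$ is equivalent to \eqref{cond_init}.

Now let $\lambda<c$ and $\rho=\oR(\lambda)$. Taking $\tau=n$ in \eqref{up} gives
\begin{equation}\label{up1}
U_t(x)\le\lambda t+\bar S(n)-\rho n+o(n),\qquad t=\oR'(\lambda)n .
\end{equation}
If $\bar S(n)/n\to\rho$, then \eqref{low} and \eqref{up1} show that $U_t(x)/t\to\lambda$.

Conversely, suppose $U_t(x)/t\to\lambda$. By \eqref{up1}, $\bar S(n)\ge\rho n-o(n)$. Take an optimal control, and apply \eqref{low} both to $\lambda$ and to another fugacity $\lambda'<c$. This gives
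$$U_t(x)-\lambda t\ge E_x\big[\bar S(N_t)-\rho N_t\big]+E_x\Big[\big((\lambda'-\lambda)t-(\oR(\lambda')-\rho)N_t\big)^+\Big]-o(t).$$
Both expectations must therefore be $o(t)$. If $\lambda>0$, let $\lambda'$ tend to $\lambda$ from each side. The second expectation shows that $N_t/t\to1/\oR'(\lambda)$ in probability, and the first then gives $\bar S(n)/n\to\rho$. If $\lambda=0$, we only get $N_t/t\ge1/\oR'(0)-o(1)$. This is enough, because $\rho=0$ and $\bar S$ is nondecreasing.
\end{proof}

\begin{thebibliography}{99}
\bibitem{and} E. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982).
\bibitem{afgl} E. Andjel, P. A. Ferrari, H. Guiol, C. Landim. Convergence to the maximal invariant measure for a zero-range process with random rates. \emph{Stochastic Process. Appl.} 90 (2000).
\bibitem{as} S. Armstrong, C. Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
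\bibitem{ab} D. G. Aronson, P. B\'enilan. R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$. \emph{C. R. Acad. Sci. Paris} 288 (1979).
\bibitem{bf} F. Baccelli, S. Foss. Ergodicity of Jackson-type queueing networks. \emph{Queueing Systems} 17 (1994).
\bibitem{bm} C. Bahadoran, T. Mountford. Convergence and local equilibrium for the one-dimensional nonzero mean exclusion process. \emph{Probab. Theory Related Fields} 136 (2006).
\bibitem{bmrs1} C. Bahadoran, T. Mountford, K. Ravishankar, E. Saada. Supercriticality conditions for asymmetric zero-range process with sitewise disorder. arXiv:1411.4318.
\bibitem{bmrs2} C. Bahadoran, T. Mountford, K. Ravishankar, E. Saada. Supercritical behavior of asymmetric zero-range process with sitewise disorder. arXiv:1411.4305.
\bibitem{bmrs3} C. Bahadoran, T. Mountford, K. Ravishankar, E. Saada. Quenched convergence and strong local equilibrium for asymmetric zero-range process with site disorder. arXiv:1804.06148.
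\bibitem{survey} C. Bahadoran, T. Mountford, K. Ravishankar, E. Saada. Zero-range process in random environment. arXiv:2008.06386.
\bibitem{bs} M. Bal\'azs, T.*Sepp\"al\"ainen. A convexity property of expectations under exponential weights. Preprint (2007).
\bibitem{bso} G. Barles, P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. \emph{Asymptotic Anal.} 4 (1991).
\bibitem{bgt} N. H. Bingham, C. M. Goldie, J. L. Teugels. \emph{Regular Variation}. Cambridge University Press (1987).
\bibitem{cil} M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{df} P. Diaconis, W. Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991).
\bibitem{fs} P. A. Ferrari, V. V. Sisko. Escape of mass in zero-range processes with random rates. arXiv:math/0609469.
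\bibitem{kak} S. Kakutani. Random ergodic theorems and Markoff processes with a stable distribution. \emph{Proc. Second Berkeley Symposium} (1951).
\bibitem{lig76} T. M. Liggett. Coupling the simple exclusion process. \emph{Ann. Probab.} 4 (1976).
\bibitem{lig} T. M. Liggett. \emph{Interacting Particle Systems}. Springer (1985).
\bibitem{mou} T. Mountford. An extension of a result of Andjel. \emph{Ann. Appl. Probab.} 11 (2001).
\bibitem{ole} O. A. Oleinik. Discontinuous solutions of non-linear differential equations. \emph{Uspekhi Mat. Nauk} 12 (1957).
\bibitem{sk} T. Sepp\"al\"ainen, J. Krug. Hydrodynamics and platoon formation for a totally asymmetric exclusion model with particlewise disorder. \emph{J. Statist. Phys.} 95 (1999).
\bibitem{spi} F. Spitzer. \emph{Principles of Random Walk}, second edition. Springer (1976).
\end{thebibliography}
\end{document}
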